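\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ab}{\lvert\cdot\rvert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
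\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A local-global principle for descent]{On the Ginzburg-Jiang-Soudry correspondence and a local-global principle for Fourier coefficients on $Sp_{4mn}(\BA)$ and $\wt{Sp}_{4mn\pm2n}(\BA)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be an isobaric sum of distinct cuspidal representations of symplectic type, over any number field. First, we show that Fourier-Jacobi descent is a bijection from the discrete automorphic representations of type $(\tau,b)$ with nonzero descent onto all those of type $(\tau,b-1)$, up to a quadratic twist. This removes the hypotheses from Liu's extension of the Ginzburg-Jiang-Soudry correspondence. Then we determine the domain of this bijection and of its iterates. A descent is nonzero exactly when the corresponding local functional exists at every place and, for the descent to the trivial group, one central $L$-value is nonzero.
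\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an arbitrary number field, $\BA$ is its ring of adeles, and $\psi$ is a nontrivial character of $F\backslash\BA$. Fourier coefficients on symplectic and metaplectic groups are indexed by rational nilpotent orbits, that is, by partitions together with quadratic forms. The discrete spectra of these groups are divided into packets by global Arthur parameters (\cite{Ar13}, \cite{GI18}, \cite{Li24}). Jiang's conjecture \cite[Conjecture 4.2]{J14} predicts the largest partition supporting a coefficient in a given packet. It does not say which members have a given coefficient. We answer this question for the coefficients that define the correspondence of Ginzburg, Jiang and Soudry \cite{GJS12} and its extension by Liu \cite{Liu13}.

Let $\tau=\tau_1\boxplus\cdots\boxplus\tau_p$ be a representation of $GL_{2n}(\BA)$, where the $\tau_i$ are distinct unitary cuspidal representations and each $L(s,\tau_i,\wedge^2)$ has a pole at $s=1$. For $b\ge1$, consider the following group and Arthur parameter:
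\begin{align*}
G_b&=\wt{Sp}_{2nb},&\phi_b&=(\tau_1,b)\boxplus\cdots\boxplus(\tau_p,b)&&(b\text{ odd}),\\
G_b&=Sp_{2nb},&\phi_b&=(\tau_1,b)\boxplus\cdots\boxplus(\tau_p,b)\boxplus(1,1)&&(b\text{ even}).
\end{align*}
Metaplectic parameters are taken with respect to $\psi$. Let $\CA_b(\tau)$ be the space of square-integrable automorphic forms on $G_b(\BA)$ with parameter $\phi_b$. Put $\CA_0(\tau)=\BC$ if $L(\frac12,\tau)\ne0$, and $\CA_0(\tau)=0$ otherwise. Let $\CN_b(\tau)$ be the set of irreducible subspaces of $\CA_b(\tau)$, cuspidal or not.

A nondegenerate quadratic form $q$ over $F$ of dimension $k\le b$ determines a rational nilpotent orbit $O_q$ of type $[(2n)^k1^{2n(b-k)}]$. The Fourier-Jacobi coefficients of $\pi\in\CN_b(\tau)$ attached to $O_q$ span a space $\DD_q\pi$ of functions on $G_{b-k}(\BA)$; see Section 3. For $q=\la a\ra$ we write $\DD_a$. This is the descent $\DD_{2n,\psi^a}$ of \cite{GRS11} and \cite{Liu13}. With $b$ understood, put
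$$
\tau^q=\tau\otimes\chi_d,\qquad d=(-1)^{(b-1)+(b-2)+\cdots+(b-k)}\det q,
$$
where $\chi_d$ is the quadratic character attached to $F(\sqrt d)$.

Suppose for a moment that $\tau$ is cuspidal, $L(\frac12,\tau)\neq0$ and $a=(-1)^{b-1}$, so that $\tau^a=\tau$. The map $\DD_a$ was studied in \cite{GJS12} for $b=2$. Liu \cite[Theorems 1.4, 1.5]{Liu13} treated larger $b$, for $F$ not totally imaginary. His domain consists of the cuspidal $\pi$ with $\DD_a\pi\ne0$ and with a maximal partition beginning with $(2n)^{b-1}$. He showed that $\Psi=\DD_a$ maps it onto a similar set of cuspidal representations killed by $\DD_{-a}$, and that $\Psi$ is injective if certain residual representations are irreducible. Our first result needs none of these assumptions.

\begin{thm}\label{main1}
Let $1\le k=\dim q\le b$. For every $\pi\in\CN_b(\tau)$, the descent $\DD_q\pi$ is zero or irreducible, and
$$
\DD_q:\{\pi\in\CN_b(\tau):\DD_q\pi\ne0\}\longrightarrow\CN_{b-k}(\tau^q)
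$$
is a bijection. The inverse of $\DD_a$ is $\sigma\mapsto\DD_{-a}(\CE\sigma)$, where $\CE\sigma$ is the irreducible residual representation of Proposition \ref{residue}.
\end{thm}

In \cite{GJS12} and \cite{Liu13}, non-vanishing of the descent is part of the definition of the domain. Our main result decides when it holds.

\begin{thm}\label{main2}
Let $1\le k=\dim q\le b$ and $\pi\in\CN_b(\tau)$. Then $\DD_q\pi\ne0$ if and only if both of the following hold.
\begin{enumerate}
\item For every place $v$, the representation $\pi_v$ has a nonzero generalized Whittaker functional attached to $O_q$.
\item If $k=b$, then $L(\frac12,\tau^q)\ne0$.
\end{enumerate}
\end{thm}

So there is no global obstruction when $k<b$. Nothing is assumed about ramification, archimedean components or temperedness of $\tau$. We record two consequences.

\begin{cor}\label{cor1}
Let $\tau$ be cuspidal and $b\ge2$.
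\begin{enumerate}
\item $\DD_a$ is a bijection from the cuspidal $\pi\in\CN_b(\tau)$ having local functionals attached to $O_{\la a\ra}$ at all places onto the $\sigma\in\CN_{b-1}(\tau^a)$ with $\DD_{-a}\sigma=0$. All these $\sigma$ are cuspidal.
\item The irreducibility hypotheses of \cite[Theorems 1.4, 1.5]{Liu13} hold, and both maps $\Psi$ there are bijections.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor2}
Let $\dim q=b$. Some $\pi\in\CN_b(\tau)$ has a nonzero Fourier coefficient attached to $[(2n)^b]$ and $q$ if and only if $L(\frac12,\tau^q)\ne0$. In that case $\pi$ is unique and has multiplicity one in the discrete spectrum.
\end{cor}

For residual representations, the existence of some coefficient attached to $[(2n)^b]$ was studied in \cite[Theorem 1.3]{Liu13}, following Ginzburg, and in \cite{JL16}. For $n=1$ and holomorphic forms, Ikeda and Yamana \cite{IY20} give explicit Fourier expansions. Theorem \ref{main2} has the shape suggested by the non-tempered Gan-Gross-Prasad conjecture \cite{GGP20}. Other non-tempered Fourier-Jacobi periods are treated in \cite{H22}.

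\begin{rmk}
Theorem \ref{main1} does not extend to all Arthur parameters. The infinitely many summands of the space of theta series on $\wt{Sp}_{2N}(\BA)$ have parameter $(1,2N)$, and they all descend to the trivial representation. We do not treat parameters other than the $\phi_b$.
\end{rmk}

We use the classifications in \cite{Ar13} (completed in \cite{AGIKMS}) and \cite{Li24}. Our results therefore share their reliance on the twisted weighted fundamental lemma.

The paper is organized as follows. In Section 2 we reduce Theorem \ref{main1} to three propositions, which are proved in Sections 3 and 4. The last of them rests on Lemma \ref{packets}, proved in Section 5. In Section 6 we reduce Theorem \ref{main2} to Lemma \ref{bound}, proved in Section 7. Section 8 contains the proofs of the corollaries.

\section{Proof of Theorem \ref{main1}}

We view all automorphic forms as functions on metaplectic groups. Every invariant space of functions is replaced by its closure under locally uniform convergence. The space $\CA_b(\tau)$ is semisimple, and it is admissible because its infinitesimal character is fixed. So taking closures does not change its lattice of subrepresentations. Descents are integrals over compact sets, so they commute with closed sums and can be composed.

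Let $P_r$ be the standard maximal parabolic subgroup with factor $GL_r$. Let $N_{1^r}$ be the unipotent radical of the standard parabolic subgroup with linear part $GL_1^r$. Write $[U]=U(F)\backslash U(\BA)$. Induction, Jacquet modules and exponents are normalized. On $\wt{Sp}$, representations of linear factors are twisted by the genuine character $\mu_\psi$ used to define parameters. A \emph{central exponent} along $P_r$ is a real number $e$ such that the center of $GL_r$ has a generalized eigencharacter of absolute value $\ab^e$.

For $V\subset\CA_{b+2}(\tau)$, let $\CC V$ be the space spanned by the functions
\begin{equation}\label{C}
g\mapsto\int_{[N_{1^{2n}}]}\varphi(ug)\psi^{-1}(u_{1,2}+\cdots+u_{2n-1,2n})\,du,\qquad\varphi\in V,
\end{equation}
on $G_b(\BA)$. These are Whittaker coefficients, on $GL_{2n}$, of constant terms along $P_{2n}$. For a representation $\Pi$ of $G_{b+2}(F_v)$, let $\CJ(\Pi)$ be the part of its Jacquet module along $P_{2n}$ with central exponent $-n(b+1)$. We call $\Pi$ \emph{extremal} if $\CJ(\Pi)\ne0$. Let $\BH$ be the hyperbolic plane.

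\begin{prop}\label{compose}
(1) For every invariant space $V$, $\DD_{\la a\ra\perp q'}V=\DD_{q'}\DD_aV$.

(2) If $V\subset\CA_{b+2}(\tau)$ with $b\ge0$, then $\DD_\BH V=\CC V$.
\end{prop}

\begin{prop}\label{discrete}
For $b\ge1$, $\DD_a\CA_b(\tau)\subset\CA_{b-1}(\tau^a)$.
\end{prop}

\begin{prop}\label{residue}
Let $b\ge0$, and assume $L(\frac12,\tau)\ne0$ if $b=0$. For $\Pi\in\CN_{b+2}(\tau)$, we have $\CC\Pi\ne0$ if and only if every $\Pi_v$ is extremal. The map $\CC$ is a bijection from the set of these $\Pi$ onto $\CN_b(\tau)$.

Let $\CE$ be its inverse. Then $\CE\sigma$ consists of residues of Eisenstein series, and $(\CE\sigma)_v$ is the unique irreducible quotient $E(\sigma_v)$ of $\tau_v\ab^{(b+1)/2}\rtimes\sigma_v$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main1}]
As in \cite{GJS12} and \cite{Liu13}, we compose two descents. By Proposition \ref{compose}(1) we may take $q=\la a\ra$. If $b=1$ and $L(\frac12,\tau^a)=0$, both sets are empty by Proposition \ref{discrete}, so we exclude this case. Since $\la a,-a\ra\cong\BH$, we have
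$$
\DD_a\DD_{-a}=\DD_{-a}\DD_a=\CC .
$$

Let $\sigma\in\CN_{b-1}(\tau^a)$. The space $\DD_{-a}\CE\sigma$ lies in $\CA_b(\tau)$, and $\DD_a$ maps it onto $\sigma$. Hence one of its irreducible summands has descent $\sigma$. This proves surjectivity.

Let $\pi\in\CN_b(\tau)$. Surjectivity for $(b+1,-a)$ gives $\pi'\in\CN_{b+1}(\tau^a)$ with
\begin{equation}\label{lift}
\DD_{-a}\pi'=\pi,\qquad\text{and so}\qquad\DD_a\pi=\CC\pi'.
\end{equation}
By Proposition \ref{residue}, $\DD_a\pi$ is zero or an irreducible $\sigma$. In the second case $\pi'=\CE\sigma$, so $\pi=\DD_{-a}\CE\sigma$ is determined by $\sigma$.
\end{proof}

\section{Proof of Proposition \ref{compose}}

The proof is by exchange of roots, as in \cite[Theorem 5.1]{GJS12} and \cite[Theorem 4.2]{Liu13}. We arrange it so that it can also be used locally.

\subsection{A chain of subalgebras}
Let $W$ be a symplectic space over a field $K$ of characteristic zero. Identify $\fg=\fsp(W)$ with $\mathrm{Sym}^2W$ by $(xy)w=\la y,w\ra x+\la x,w\ra y$. For $f\in\fg$ put $\ell_f(X)=\frac12\mathrm{tr}(fX)$, so that $\ell_f(xy)=\la y,fx\ra$.

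Assume $f^{2n}=0$ and write $\ell=\ell_f$. Choose a neutral element $h$ with $[h,f]=-2f$, and grade $W$ and $\fg$ by $h$. The form
$$
q_f(w)=c\la f^{n-1}w,f^nw\ra
$$
has radical $\ker f^{2n-1}$. We regard it as a nondegenerate form on the weight space $W_{2n-1}$. The orbit $O_q$ consists of the $f$ of type $[(2n)^k1^*]$ with $q_f\cong q$. The constant $c$ is fixed so that $\la a\ra$ corresponds to the character $\psi^a$ in \cite{Liu13}.

Take $0\ne z_1\in W_{2n-1}$ and put $z_i=f^{i-1}z_1$. Let $r=n$ if $q_f(z_1)\ne0$, and $r=2n$ otherwise. Then $z_1,\dots,z_r$ span an isotropic subspace. Choose homogeneous dual vectors $z_i^*$ in the $\mathfrak{sl}_2$-module generated by $z_1$ if $r=n$, or by a hyperbolic plane containing $z_1$ if $r=2n$.

Let $W^{(i)}$ be the orthogonal complement of the $z_j,z_j^*$ with $j\le i$. Note that $W^{(r)}$ is $f$-stable. Put
\begin{gather*}
\fr_i=z_iW^{(i)}\oplus Kz_i^2,\qquad\fn_i=\fr_1\oplus\cdots\oplus\fr_i,\\
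\fm_i=\fsp(W^{(i)})_{\ge1},\qquad\fh_i=\fn_i\oplus\fm_i,\\
\fu_i=\fn_i\oplus\{Y\in\fm_i:Yz_{i+1}=0\}=\fn_i\oplus(\fr_{i+1})_{\ge1}\oplus\fm_{i+1}.
\end{gather*}
Thus $\fn_i$ is conjugate to the Lie algebra of $N_{1^i}$. Let $\fu_{i-1}^+=\fu_{i-1}+Kz_i^2$ for $i<2n$, and $\fu_{2n-1}^+=\fh_{2n}$. Since $z_1$ has the top weight, $\fu_0=\fg_{\ge1}$. We obtain a chain
\begin{equation}\label{chain}
\fg_{\ge1}=\fu_0\subset\fu_0^+\subset\fh_1\supset\fu_1\subset\fu_1^+\subset\fh_2\supset\cdots\subset\fu_{r-1}^+\subset\fh_r .
\end{equation}
We have $\fu_{i-1}^+=\fu_{i-1}$ for $i\le n$. If $r=2n$, the remaining steps $\fu_{i-1}\subset\fu_{i-1}^+$ add in total
\begin{equation}\label{added}
Kz_{n+1}^2\oplus\cdots\oplus Kz_{2n}^2\oplus z_{2n}W^{(2n)}.
\end{equation}
A subalgebra is \emph{coisotropic} if it contains its orthogonal for $\ell([X,Y])$.

\begin{lem}\label{coiso}
In \eqref{chain}, both $\fu_i$ and $\fu_{i-1}^+$ are coisotropic in $\fh_i$.
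\end{lem}

\begin{proof}
For $i<r$ and $w\in W^{(i)}$, we have $\ell(z_iw)=\la w,z_{i+1}\ra$ and $\ell(z_i^2)=0$. Hence $\ell|_{\fn_i}$ is a character, fixed by the annihilator of $z_{i+1}$ in $\fsp(W^{(i)})$. Also
\begin{equation}\label{pair}
\ell([Y,z_iw])=-\la w,Yz_{i+1}\ra,\qquad Y\in\fsp(W^{(i)}).
\end{equation}
So an element of $\fh_i$ orthogonal to $z_iW^{(i)}$ lies in $\fu_i$. This proves the first claim.

The second claim is trivial for $i=2n$. Otherwise, suppose that $X\in\fh_i\setminus\fu_{i-1}^+$ is orthogonal to $\fu_{i-1}^+$. We may take $X$ homogeneous. It then has weight at most $0$, and $X=X_0+z_iw$ with $X_0\in\fn_{i-1}+Kz_i^2$ and $0\ne w\in W^{(i)}$. Choose a homogeneous $\xi\in W^{(i)}$ with $\la w,\xi\ra\ne0$. Its weight is at least that of $z_i$.

If $i<r$, choose a homogeneous $Y\in\fsp(W^{(i)})$ with $Yz_{i+1}=\xi$. If $i=r=n$, take $Y=z_n\xi$. In both cases $Y$ has weight at least $2$ and kills $z_i$. So $Y\in\fu_{i-1}$ and $\ell([Y,X_0])=0$. But $\ell([Y,z_iw])\ne0$, by \eqref{pair} in the first case and because $\ell(z_n^2)\neq0$ in the second. This is a contradiction.
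\end{proof}

\subsection{Fourier coefficients}
Let $K=F$ and $f\in O_q$. Let $W'$ be the sum of the trivial $\mathfrak{sl}_2$-summands of $W$, and let $U$ be a unipotent $F$-subgroup normalized by $Sp(W')$.

Kirillov's construction attaches to $\ell|_\fu$ an irreducible representation $\omega_U$ of $U(\BA)$, Schwartz-induced from any polarization. It extends uniquely to $\wt{Sp}(W')(\BA)\ltimes U(\BA)$ by means of the Weil representation. It occurs once in $L^2([U])$ (\cite{Mo65}). So it carries a $U(F)$-invariant functional $\theta$, unique up to a scalar and hence fixed by the perfect group $Sp(W')(F)$. Let $V_U$ be the space spanned by the functions
$$
\CF_U(\varphi,\Phi)(g)=\int_{[U]}\varphi(ug)\overline{\theta(\omega_U(ug)\Phi)}\,du,\qquad\varphi\in V,\ \Phi\in\omega_U,
$$
on $\wt{Sp}(W')(\BA)$. By definition $\DD_qV=V_U$ for $\fu=\fg_{\ge1}$.

\begin{lem}\label{exchange}
If $U'\subset U$ are two such groups and $\fu'$ is coisotropic in $\fu$, then $V_U=V_{U'}$.
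\end{lem}

\begin{proof}
A polarization of $\fu'$ is one of $\fu$, so $\omega_U$ is induced from $\omega_{U'}$. Unfolding $\theta$ and replacing $u$ by $gug^{-1}$ gives
$$
\CF_U(\varphi,\Phi)(g)=\int_{U'(\BA)\backslash U(\BA)}\CF_{U'}(u\cdot\varphi,\Phi(u))(g)\,du .
$$
This converges locally uniformly in $g$, since $[U]$ is compact and $\Phi$ is a Schwartz function. So $V_U\subset V_{U'}$. Letting $\Phi$ approximate a delta function gives the other inclusion.
\end{proof}

At almost every $v$ we have $\tau_v=\chi_1\times\cdots\times\chi_n\times\chi_n^{-1}\times\cdots\times\chi_1^{-1}$, and the component of $\pi\in\CN_b(\tau)$ is the unramified subquotient of
$$
I_b(\tau_v)=\chi_1({\det}_{GL_b})\times\cdots\times\chi_n({\det}_{GL_b})\rtimes1 .
$$

\begin{lem}\label{vanish}
Let $v$ be finite, and let $I$ be induced from a character of a parabolic subgroup $Q$ with Levi factor $GL_{c_1}\times\cdots\times GL_{c_n}$, $c_j\ge0$. The twisted coinvariants $I_{U,\chi}$ vanish in the following cases.
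\begin{enumerate}
\item $U=N_{1^{i-1}}X_{2e_i}$ with $i>n$, and $\chi$ is nontrivial on the root group $X_{2e_i}$ and equals $\psi(u_{1,2}+\cdots+u_{i-1,i})$ on $N_{1^{i-1}}$.
\item $U=N_{1^{2n}}$ and $\chi(u)=\psi(u_{1,2}+\cdots+u_{2n,2n+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
If $I_{U,\chi}\ne0$, then $\chi$ is trivial on $U\cap gQg^{-1}$ for some $g$ (\cite[\S6]{BZ76}). So $\chi\circ\exp=\psi\circ\ell_y$ for some $y$ in the nilradical of $gQg^{-1}$. Since $Q$ is the stabilizer of a flag with at most $2n$ steps, $y^{2n}=0$.

Let $x_1,x_2,\dots$ be the standard basis. The form of $\chi$ forces $yx_j$ to be a nonzero multiple of $x_{j+1}$ modulo $x_1,\dots,x_j$. This holds for $j<i$ in case (1) and for $j\le2n$ in case (2). In case (2) we get $y^{2n}x_1\ne0$. In case (1), $\la y^{i-1}x_1,y^ix_1\ra$ is a nonzero multiple of $\ell_y(x_i^2)\neq0$, so $y^{2i-1}\ne0$. Both contradict $y^{2n}=0$.
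\end{proof}

\begin{proof}[Proof of Proposition \ref{compose}]
(1) Choose $z_1$ with $q_f(z_1)=a$. By Lemmas \ref{coiso} and \ref{exchange}, $\DD_qV=V_{H_n}$, where $H_n=\exp\fh_n$. Here $\fn_n$ is the algebra defining $\DD_a$, and $\fm_n$ is the one defining $\DD_{q'}$. The representation $\omega_{H_n}$ is the tensor product of the two corresponding representations, and its theta functions are the products of theirs. So $V_{H_n}=\DD_{q'}\DD_aV$.

(2) Choose $z_1$ isotropic. For $i>n$, expand the coefficient of $\varphi\in V$ along $(\fn_{i-1},\ell)$ in a Fourier series along $z_i^2$. If $i=2n$, expand it next along $z_{2n}W^{(2n)}$. By Lemma \ref{vanish}, only the constant terms survive. Hence $\fu_{i-1}$ and $\fu_{i-1}^+$ give the same space. The other steps of \eqref{chain} are coisotropic, and $\fh_{2n}=\fn_{2n}$ gives $\CC V$.
\end{proof}

\section{Proofs of Propositions \ref{discrete} and \ref{residue}}

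We begin with the cuspidal exponents. The argument is of the kind used by M\oe glin \cite{M08}.

\begin{lem}\label{exponents}
Let $b\ge1$. Suppose that $\rho_1\ab^{x_1}\otimes\cdots\otimes\rho_m\ab^{x_m}\otimes\sigma_0$, with $m\geq1$, $\rho_j$ unitary and $x_j$ real, occurs in the cuspidal component of a constant term of a form in $\CA_b(\tau)$. Then each $\rho_j$ is one of the $\tau_i$, and
$$
x_1=-\tfrac{b-1}2,\qquad-\tfrac{b-1}2\le x_j\le-\tfrac12 .
$$
In particular $\CA_1(\tau)$ is cuspidal.
\end{lem}

\begin{proof}
The representation $\sigma_0$ has an Arthur parameter. By \cite{JS81}, the $\rho_j\ab^{x_j}$ and $\rho_j^\vee\ab^{-x_j}$ together form a sub-multiset of the multiplicity-free set
$$
\{\tau_i\ab^y:1\le i\le p,\ y=\tfrac{b-1}2,\tfrac{b-3}2,\dots,-\tfrac{b-1}2\}.
$$
So no $x_j$ is zero, and the pairs $(\rho_j,|x_j|)$ are distinct.

Suppose that some datum has a positive entry. Choose one whose first positive entry $x_{j+1}$ comes as early as possible. By Langlands' criterion \cite[I.4.11]{MW95}, $j\ge1$. Take the constant term along the parabolic subgroup that merges blocks $j$ and $j+1$, project to the given cuspidal support, and restrict to the merged block. By minimality, the datum with these two blocks exchanged does not occur. So the restriction is square-integrable modulo the center. By \cite{MW89}, $\rho_j=\rho_{j+1}$ and $x_{j+1}=x_j+1$. Hence $|x_j|=|x_{j+1}|=\frac12$, a contradiction.

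Finally, the central exponents of $I_b(\tau_v)$ along $P_1$ differ from $-\frac{b-1}2$ by less than $\frac12$. One of them differs from $x_1$ by less than $\frac12$. Since $x_1+\frac{b-1}2$ is an integer, it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
For $b=1$, the claim is that a cuspidal $\psi^a$-generic representation lifting to $\tau$ has $L(\frac12,\tau\otimes\chi_a)\ne0$. This is part of the description of the lift in \cite[Chapters 3, 11]{GRS11}.

Let $b\ge2$, and let $\xi$ be a descent of a smooth vector $\varphi$ in a member of $\CN_b(\tau)$. By \cite[Theorem 7.8]{GRS11}, the constant term $\xi_{P_r}$ is a sum of terms indexed by $0\le i\le r$. The $i$-th term is a sum of integrals of Fourier-Jacobi coefficients of type $[(2n+2i)1^*]$ of $\varphi_{P_{r-i}}$, taken on the symplectic factor. By the geometric lemma, the symplectic factors of Jacquet modules of $I_b(\tau_v)$ are filtered by representations as in Lemma \ref{vanish}. So only $i=0$ contributes.

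This term is an integral over $n\times r$ matrices against a Schwartz function of the last row. An element of $GL_r$ contributes the Jacobian $\lvert\det\rvert^{-n}$, which accounts for the change of modulus character. It also contributes $\lvert\det\rvert^{1/2}$ from the Weil representation (compare \cite[Section 7]{Liu13}). Hence $\xi_{P_r}$ is finite under the center of $GL_r$. Its central exponents are initial partial sums of the numbers $(x_j+\frac12)\deg\rho_j$.

For $b\ge3$ these sums are negative by Lemma \ref{exponents}. For $b=2$, that lemma shows that the restriction of $\varphi_{P_r}$ to the symplectic factor is square-integrable. It lies in a sum of spaces $\CA_2(\tau')$ with $\tau'$ of degree less than $2n$. So $\xi_{P_r}=0$ by Lemma \ref{vanish}.

We do not yet know that $\xi$ is $Z(\fg)$-finite, so we check square-integrability directly. On a Siegel set with torus variable $t$, the function $\xi$ and all its derivatives are $O(t^\lambda)$ for one $\lambda=\sum\lambda_\alpha\alpha$, summed over the simple roots. Let $P$ be the maximal parabolic subgroup attached to $\alpha$. Then $\xi-\xi_P=O(t^{\lambda-M\alpha})$ for all $M$ (\cite[I.2.10]{MW95}), and $\xi_P$ has negative central exponents. The same holds for all derivatives. So $\lambda_\alpha$ can be replaced by a number less than the coefficient of $\alpha$ in the half sum of positive roots, without changing the other coefficients. Doing this for each $\alpha$ shows that $\xi$ and its derivatives lie in $L^2$.

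At almost all $v$, the local descent of $I_b(\tau_v)$ is $I_{b-1}(\tau^a_v)$ (\cite[Theorem 6.3]{GRS11}, \cite[Proposition 4.1]{Liu13}). So $\xi$ is a Hecke eigenfunction with the eigenvalues of $\CA_{b-1}(\tau^a)$. A given Satake parameter occupies a null set of the continuous spectrum. Hence $\xi\in\CA_{b-1}(\tau^a)$.
\end{proof}

The component group of $\phi_b$ is $\{\pm1\}^p$. For a character $\eta$ of it, let $\pi_{b,v}(\eta)$ be the sum, in the Grothendieck group, of the members of the local packet whose character pulls back to $\eta$. Put $\pi_{0,v}(1)=\BC$, and $\pi_{0,v}(\eta)=0$ for $\eta\ne1$. Let $\CP_{b,v}$ be the set of irreducible constituents of all the $\pi_{b,v}(\eta)$.

For $b\ge1$, the multiplicity formulas \cite[Theorem 1.5.2]{Ar13} and \cite[Section 1]{Li24} say that $\sigma=\otimes\sigma_v$ occurs in $\CA_b(\tau)$ with multiplicity
\begin{equation}\label{mult}
m_b(\sigma)=\sum_{\prod_v\eta_v=\epsilon}\ \prod_v[\pi_{b,v}(\eta_v):\sigma_v],\qquad\epsilon(x)=\prod_{x_i=-1}\epsilon(\tfrac12,\tau_i).
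\end{equation}
The character $\epsilon$ does not depend on $b$. The next lemma is proved in Section 5.

\begin{lem}\label{packets}
Let $b\ge0$, $s=\frac{b+1}2$, and let $v$ be any place.
\begin{enumerate}
\item For $\sigma\in\CP_{b,v}$, the representation $\tau_v\ab^s\rtimes\sigma$ has a unique irreducible quotient $E(\sigma)$, and $\CJ(E(\sigma))=\tau_v\ab^{-s}\otimes\sigma$.
\item $\pi_{b+2,v}(\eta)$ is the sum of $E(\pi_{b,v}(\eta))$ and of representations that are not extremal.
\item Every central exponent along $P_{2n}$ of a member of $\CP_{b+2,v}$ is at least $-2ns$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{residue}]
We detect residual representations by comparing multiplicities, an idea of M\oe glin \cite{M08}. Put $s=\frac{b+1}2$.

\emph{Step 1: a map of multiplicity spaces.} By Propositions \ref{compose} and \ref{discrete}, $\CC$ maps $\CA_{b+2}(\tau)$ into $\CA_b(\tau)$. In the geometric lemma for $I_{b+2}(\tau_v)$ along $P_{2n}$, the $GL_{2n}$-factor is generic only when exactly one character is taken from each end of each of the $n$ segments. That term has central exponent $-2ns$.

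The absolute value of an automorphic character is determined at one place. So for $\Pi\in\CN_{b+2}(\tau)$, the map \eqref{C} factors through $\CJ(\Pi_v)$ at every $v$. By Lemma \ref{packets}, it vanishes unless $\Pi\cong E(\sigma):=\otimes E(\sigma_v)$ with $\sigma_v\in\CP_{b,v}$. In that case it factors through a fixed surjection $E(\sigma)\to\sigma$, because the Whittaker functional of $\tau$ is unique. We obtain a linear map
\begin{equation}\label{homs}
\mathrm{Hom}(E(\sigma),\CA_{b+2}(\tau))\longrightarrow\mathrm{Hom}(\sigma,\CA_b(\tau)),
\end{equation}
and it suffices to show that this map is bijective.

\emph{Step 2: square-integrable residues.} Let $\sigma\in\CN_b(\tau)$. Consider the Eisenstein series induced from $\tau_1\ab^{s_1}\otimes\cdots\otimes\tau_p\ab^{s_p}\otimes\sigma$, near $s_1=\cdots=s_p=s$. The cuspidal components of its constant terms are sums over the ways of inserting the $\tau_i\ab^{\pm s_i}$ into the data of Lemma \ref{exponents}. Each term is given by a product of rank one intertwining operators, or derivatives of such a product.

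By \cite{MW89}, the operators between $\tau_i$ and $\tau_j$ with $i\ne j$ are holomorphic at our point. So are those between $\tau_i\ab^{s_i}$ and $\rho_j\ab^{x_j}$, as $s-x_j>1$. Every other operator depends on a single $s_i$, and it appears only if the sign of $s_i$ is changed. So the singularities lie on the hyperplanes $s_i=s$.

Let $R$ be the span of the Laurent coefficients of $\prod_i(s_i-s)^{-1}$, for holomorphic sections. Only terms with all signs changed contribute to $R$, and all their entries are negative. Hence $R$ is square-integrable, and $R\subset\CA_{b+2}(\tau)$.

\emph{Step 3: surjectivity.} The part of the constant term of $R$ along $P_{2n}$ with central exponent $-2ns$ is the residue of the standard intertwining operator for $P_{2n}$. Its local factors converge and are nonzero at our point, because they are factors of long intertwining operators of standard modules (see \eqref{gap}). Outside a finite set $S$, their product is
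$$
\prod_i\frac{L^S(s_i,\tau_i\times\sigma)\,L^S(2s_i,\tau_i,\varrho)}{L^S(s_i+1,\tau_i\times\sigma)\,L^S(2s_i+1,\tau_i,\varrho)}\prod_{i<j}\frac{L^S(s_i+s_j,\tau_i\times\tau_j)}{L^S(s_i+s_j+1,\tau_i\times\tau_j)},
$$
where $\varrho=\wedge^2$ for $b$ even and $\varrho=\mathrm{Sym}^2$ for $b$ odd.

If $b\ge1$, then $L^S(s_i,\tau_i\times\sigma)$ contains the factor $L^S(s_i-\frac{b-1}2,\tau_i\times\tau_i)$, which has a simple pole at $s_i=s$. If $b=0$, the pole comes from $L^S(2s_i,\tau_i,\wedge^2)$, and $L^S(\frac12,\tau_i)\ne0$. All other factors are evaluated at real points $\ge1$, where they are finite and nonzero. So the residue is nonzero and takes values in $\tau\ab^{-s}\otimes\sigma$. Since $\tau$ is globally generic, $\CC R=\sigma$. Thus \eqref{homs} is surjective.

\emph{Step 4: dimensions.} By \eqref{mult} and Lemma \ref{packets}(2), $m_{b+2}(E(\sigma))=m_b(\sigma)$ for $b\ge1$, and $m_2(E(\BC))\le1$. So \eqref{homs} is bijective, and $\CE\sigma\subset R$.
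\end{proof}

\section{Proof of Lemma \ref{packets}}

We drop $v$ from the notation. For an irreducible $\pi$, let $\nu(\pi)=(\nu_1\ge\nu_2\ge\cdots)$ be the real exponent of its Langlands data. Put $e_k=\nu_1+\cdots+\nu_k$, and write $\nu'\le\nu$ if $e_k(\nu')\le e_k(\nu)$ for all $k$. By the Langlands classification (\cite{BW00}, \cite{BJ13}), the transition matrices between irreducible and standard characters are triangular for this order. Moreover, the central exponents of $\pi$ along $P_k$ are at least $-e_k(\pi)$. We need the following refinement.

\begin{lem}\label{langlands}
Let $P=MN$ be a standard parabolic subgroup of $Sp$, $\wt{Sp}$ or $GL$, and let $A$ be the split center of $M$. Let $\xi$ be an irreducible representation of $M$ whose exponent $\nu$ is strictly positive on the roots in $N$. Let $\CJ'$ denote the part of the Jacquet module along $\overline P$ on which $A$ has exponent $\nu|_A$.

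Then $\Ind_P\xi$ has a unique irreducible quotient $Q$, and $\CJ'(Q)=\xi$. Every other constituent $\pi$ satisfies $\nu(\pi)\le\nu$ and $\nu(\pi)|_A\ne\nu|_A$.
\end{lem}

\begin{proof}
The representation $\Ind_P\xi$ is a quotient of a standard module with exponent $\nu$. This gives $Q$ and the inequality. Suppose $\nu(\pi)|_A=\nu|_A$. Then $\nu-\nu(\pi)$ is a nonnegative combination of simple roots of $M$, so $\nu(\pi)$ is strictly positive on the roots in $N$. Frobenius reciprocity gives $\CJ'(\pi)\ne0$. It therefore suffices to show that the sum of $\CJ'(\pi)$ over all constituents is $\xi$.

Normalize characters by the square root of the Weyl discriminant, and let $t\to\infty$ along a strictly dominant ray in $A$. By \cite{C77} and \cite{HS83}, the character of this sum at $m\in M$ is given by the leading terms, of size $t^\nu$, in the character of $\Ind_P\xi$ at $mt$.

The latter is the sum of the values of the character of $\xi$ on the $M$-classes of conjugates $m't'$ of $mt$. Exactly one of these has $t'=t$, and it contributes $\xi$. Expanding $\xi$ in standard characters bounds each other term by $\max_{w\in W_M}(wt')^\nu$, up to logarithmic factors. By strict positivity, this is exponentially smaller than $t^\nu$.
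\end{proof}

An element $x\in\{\pm1\}^p$ gives a decomposition $\tau=\tau'\times\tau''$, with even degrees $d',d''$ and trivial central characters. Its endoscopic group is the split group $Sp_{d'b}\times SO_{d''b}$ for $b$ even, and $SO_{d'b+1}\times SO_{d''b+1}$ for $b$ odd. The packets satisfy (\cite[Theorem 2.2.1]{Ar13}, \cite[Section 1]{Li24})
\begin{equation}\label{endo}
\sum_\eta\eta(x_bx)\,\pi_b(\eta)=\pm\,\mathrm{Trans}(\Theta_b'\otimes\Theta_b'').
\end{equation}
The element $x_b$ and the sign depend on $b$ only through its parity.

Here $\Theta_b'$ is the stable character that transfers to the Whittaker-normalized twisted character of $\Delta_b'$. The representation $\Delta_b'$ is the Speh representation $\Delta(\tau',b)$, or $\Delta(\tau',b)\times1$ for a symplectic factor. The same holds for $\Theta_b''$. For non-tempered $\tau$ these identities follow by parabolic induction. For $b=0$ both sides of \eqref{endo} equal $1$.

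Transfer commutes with parabolic induction and preserves temperedness. For $\wt{Sp}$ this holds up to the values at $-1$ of central characters of linear factors (\cite{Li19}). So the transfer of stable standard characters with exponents $\mu',\mu''$ is a combination of standard characters with exponent $\mu'\cup\mu''$.

Let $\nu_b'$ be the nonnegative half of the exponent of $\Delta_b'$, and put $\nu_b=\nu_b'\cup\nu_b''$. Expanding $\Delta_b'$ in twisted standard characters expresses $\Theta_b'$ by stable standard characters with exponents $\le\nu_b'$, with leading coefficient $1$ (\cite[\S2.2]{Ar13}). By \eqref{endo} and Fourier inversion, $\nu(\sigma)\le\nu_b$ for every $\sigma\in\CP_b$.

The exponents $\alpha_i$ of $\tau$ lie in $(-\frac12,\frac12)$ and have sum zero. Therefore
\begin{equation}\label{gap}
\nu_1(\sigma)\le(\nu_b)_1<\tfrac b2<s+\alpha_i\qquad(\sigma\in\CP_b),
\end{equation}
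where for $b=0$ only the last inequality is present. So the first $2n$ entries of $\nu_{b+2}$ are the $s+\alpha_i$, they are strictly larger than the others, and $e_{2n}(\nu_{b+2})=2ns$. This proves (3). Part (1) follows from \eqref{gap} and Lemma \ref{langlands}, after conjugating $\overline P_{2n}$ to $P_{2n}$.

For (2), apply Lemma \ref{langlands} to $\tau'\ab^s\times\Delta_b'\times\tau'\ab^{-s}$. Its irreducible quotient is $\Delta_{b+2}'$, and its other self-dual constituents have $e_{d'}<d's$. Taking twisted characters, we get
$$
\Theta_{b+2}'=\tau'\ab^s\rtimes\Theta_b'+\Xi',
$$
where $\Xi'$ is a combination of stable standard characters with exponents $\mu'\le\nu_{b+2}'$ and $e_{d'}(\mu')<d's$. The first term has sign $+$ because both leading coefficients are $1$. The same holds for $\tau''$. Now
$$
e_{2n}(\mu'\cup\mu'')=\max_{k'+k''=2n}\big(e_{k'}(\mu')+e_{k''}(\mu'')\big).
$$
By \eqref{gap}, this equals $2ns$ only if $e_{d'}(\mu')=d's$ and $e_{d''}(\mu'')=d''s$.

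Hence, modulo irreducible representations with $e_{2n}<2ns$, the identity \eqref{endo} and Lemma \ref{langlands} give
$$
\pi_{b+2}(\eta)\equiv\tau\ab^s\rtimes\pi_b(\eta)\equiv E(\pi_b(\eta)).
$$
Representations with $e_{2n}<2ns$ are not extremal. This proves (2). \qed

\section{Proof of Theorem \ref{main2}}

We first work over $F_v$, with Casselman-Wallach representations if $v$ is archimedean. Given a nilpotent $f$ and a unipotent group $U$, let $\Wh_U(\Pi)$ be the space of continuous $U$-invariant functionals on $\Pi\widehat\otimes\overline{\omega_U}$.

If $S\in\fg$ is semisimple with rational eigenvalues and $[S,f]=-2f$, write $\Wh_{S,f}$ for this space with $\fu=\fg^S_{\ge1}$. The generalized Whittaker functionals are the elements of $\Wh_f=\Wh_{h,f}$. Let $\WO(\Pi)$ be the set of $F_v$-rational orbits with $\Wh_f(\Pi)\ne0$, ordered by closure in $\fg(F_v)$.

We use three theorems of Gomez, Gourevitch and Sahi (\cite[Theorem A]{GGS17}, \cite[\S1.1]{GGS21}). They hold for covering groups and at all places.
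\begin{enumerate}
\item[(W1)] If $\Wh_{S,f}(\Pi)\ne0$, then $\Wh_f(\Pi)\ne0$.
\item[(W2)] If the orbit of $f$ is maximal in $\WO(\Pi)$, then $\Wh_{S,f}(\Pi)\ne0$ for every $S$.
\item[(W3)] For such $f$, consider the subgroup generated by the unipotent elements centralizing the $\mathfrak{sl}_2$-triple. Its metaplectic cover acts locally finitely on $\Wh_f(\Pi)$, and it acts by $\pm1$ if $v$ is finite.
\end{enumerate}

The following lemma is proved in Section 7.

\begin{lem}\label{bound}
If $\pi\in\CP_{b,v}$, then $f^{2n}=0$ on every orbit in $\WO(\pi)$.
\end{lem}

We say that $\pi\in\CP_{b,v}$ \emph{represents} $q$ if $\Wh_f(\pi)\ne0$ for some $f$ such that $q_f$ contains $q$. The orbit of $f$ may then be taken maximal in $\WO(\pi)$. Indeed, a larger orbit contains elements $y$ arbitrarily close to $f$. For these, the restriction of $q_y$ to $W_{2n-1}$ is close to $q_f$, hence isometric to it.

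By Lemma \ref{packets}(1), $E(\sigma)$ maps onto $\tau_v\ab^{-s}\otimes\sigma$. Composing with the Whittaker functional of $\tau_v$ and using (W1), we get
\begin{equation}\label{up}
O\in\WO(\sigma)\ \Longrightarrow\ [(2n)^2]_\BH\oplus O\in\WO(E(\sigma)).
\end{equation}
The key step is a converse.

\begin{prop}\label{local}
If $\Pi\in\CP_{b+2,v}$ represents $\BH\perp q'$, then $\Pi=E(\sigma)$ for some $\sigma\in\CP_{b,v}$, and $\sigma$ represents $q'$.
\end{prop}

\begin{proof}
We add a second hyperbolic plane, so that the centralizer contains a semisimple group. Put $\Pi^+=E(\Pi)\in\CP_{b+4,v}$ and $N=n(b+4)$. By \eqref{up}, $\Pi^+$ represents $\BH\perp\BH\perp q'$. So some maximal orbit of $\WO(\Pi^+)$ contains an element $f=f_1\oplus f_2\oplus f'$. Here $f_1$ and $f_2$ have type $[(2n)^2]$ and form $\BH$, and $q_{f'}$ contains $q'$.

Choose isotropic vectors $z_1,z_1'$ in the two hyperbolic planes. Let $Z,Z'$ be the $2n$-dimensional isotropic spaces that they generate under $f$. The group $SO(\BH\perp\BH)$ centralizes the $\mathfrak{sl}_2$-triple. Let $B=TX$ be its Borel subgroup fixing the line of $z_1$, where $(t_1,t_2)\in T$ acts by $t_1$ on $Z$ and by $t_2$ on $Z'$.

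Choose $S=h+Y$, with $Y$ far inside the chamber $y_1>y_2>0$ of $\mathrm{Lie}(T)$. By (W2), $\Wh_{S,f}(\Pi^+)\ne0$. These functionals factor through the Jacquet module for the flag $Z\subset Z\oplus Z'$. So there is an eigenfunctional $\lambda$ for $T$, after passing to a subgroup of finite index if necessary. Let $\mu_1,\mu_2$ be its normalized real exponents.

We transport $\lambda$ to $\Wh_f(\Pi^+)$. Take the chain \eqref{chain} for $z_1$. Follow it by the chain for $z_1'$ in $W^{(2n)}$, with $\fn_{2n}$ added to each term. The combined chain runs from $\fg^h_{\ge1}$ to $\fg^S_{\ge1}$.

All its terms are normalized by $T$, and those of the first chain are normalized by $B$. These split solvable groups stabilize polarizations, so they act unitarily on the $\omega_U$. The actions are unique up to unitary characters of $T$, which do not affect real exponents. Let $T$ act on $\Pi^+\widehat\otimes\overline{\omega_U}$ with the extra factor $\lvert\det\mathrm{Ad}(t)|_\fu\rvert^{-1/2}$.

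At a coisotropic step $U'\subset U$, integration over $U'\backslash U$ is an isomorphism $\Wh_{U'}\cong\Wh_U$, by Frobenius reciprocity. With our normalization it is equivariant. At a step $\fu\subset\fu^+$ we have an inclusion $\Wh_{U^+}\subset\Wh_U$. It raises the exponent by half the weight of $T$ on $\det(\fu^+/\fu)$.

By \eqref{added}, the first chain raises $\mu_1$ by $\frac12(2n+2N-4n)=N-n$, and the second raises $\mu_2$ by $N-3n$. So $\lambda$ gives a nonzero $\lambda_0\in\Wh_f(\Pi^+)$ with
$$
|\lambda_0(t\xi)|=|t_1|^{w_1}|t_2|^{w_2}|\lambda_0(\xi)|,\qquad w_1=\mu_1+N-n,\quad w_2=\mu_2+N-3n .
$$
The extra factor is trivial at this end, because $T$ lies in a semisimple group normalizing $\fg^h_{\ge1}$.

The Lie algebra of $X$ lies in $\fn_{2n}\cap\ker\ell$. So $X$ fixes the functional at the end of the first chain, and hence it fixes $\lambda_0$. By (W3), $\lambda_0$ is a highest weight vector in a finite-dimensional representation, with real weight $(-w_1,-w_2)$. This weight is dominant, and it is zero if $v$ is finite. Thus $w_1\le-|w_2|$. But $w_1\ge0$ by Lemma \ref{packets}(3). Therefore $w_1=w_2=0$, that is,
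$$
\mu_1=-n(b+3),\qquad\mu_2=-n(b+1).
$$

So $\lambda$ factors through $\CJ(\Pi^+)=\tau_v\ab^{-(b+3)/2}\otimes\Pi$, and then through $\CJ(\Pi)$. Hence $\Pi$ is extremal, and $\Pi=E(\sigma)$ by Lemma \ref{packets}. Fixing suitable vectors in the two copies of $\tau_v$, we get a nonzero element of $\Wh_{f'}(\sigma)$. At an archimedean place it is continuous, because the Hausdorff Jacquet module is a Casselman-Wallach representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\DD_q\pi\ne0$, the global coefficient gives the local functionals, and (2) follows from Theorem \ref{main1}.

Conversely, we show by induction on $k$ that $\DD_q\pi\ne0$ whenever (2) holds and every $\pi_v$ represents $q$. Write $q=\la a\ra\perp q'$, and take $\pi'$ as in \eqref{lift}.

By the proof of Proposition \ref{discrete}, the Fourier-Jacobi coefficient maps smooth vectors of $\pi'$ to smooth vectors of $\pi$. It is continuous by the closed graph theorem. Hence at each $v$ there is a map $\pi_v'\widehat\otimes\overline\omega\to\pi_v$ with dense image, which is $N_{1^n}$-invariant and $G_b$-equivariant. Here $\omega$ is the Weil representation attached to $\la-a\ra$.

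Compose this map with a nonzero element of $\Wh_{f'}(\pi_v)$, where $q_{f'}$ contains $q$. Let $f$ be the sum of $f'$ and one Jordan block of size $2n$ with form $\la-a\ra$. The composite is a nonzero element of $\Wh_{H_n}(\pi_v')$, for the chain starting at the top vector of the new block. All steps of this chain are coisotropic, so $\Wh_f(\pi_v')\ne0$. Thus $\pi_v'$ represents $\la-a\ra\perp q\cong\BH\perp q'$.

By Proposition \ref{local}, $\pi_v'=E(\sigma_v)$, and $\sigma_v$ represents $q'$. Proposition \ref{residue} applies to $\pi'$; when $b=1$, its hypothesis is (2). It gives
$$
\DD_a\pi=\CC\pi'\cong\otimes_v\sigma_v .
$$
This settles $k=1$. For $k>1$, induction gives $\DD_q\pi=\DD_{q'}\DD_a\pi\ne0$.
\end{proof}

\section{Proof of Lemma \ref{bound}}

Wavefront bounds for local Arthur packets of linear groups are proved in \cite{AIMV26} over $\mathbb R$, and in \cite{AC26} for large residual characteristic. We need all places and also $\wt{Sp}$. We first bound only the dimension of the orbits, by the homogeneity argument used in \cite{AC26} after Konno and Varma. Then we apply $E$ repeatedly. Write $z(O)$ for the dimension of the centralizer of an element of $O$.

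\begin{lem}\label{dimension}
If $\pi\in\CP_{b,v}$ and $O\in\WO(\pi)$, then $z(O)\ge nb^2-n/4$.
\end{lem}

\begin{proof}
Let $\vartheta$ be an invariant distribution near $0$ in a reductive Lie algebra $\fh$, obtained by descent from a character or a twisted character. We say that $\vartheta$ has \emph{order at least $z$} if, for every regular semisimple $X$,
$$
|D_\fh(t^2X)|^{1/2}\vartheta(t^2X)=O(|t|^{z-\mathrm{rk}\,\fh})\qquad(t\to0).
$$
We use two consequences of the local character expansion (\cite{Cl87}) and of its archimedean analogue (\cite{BV80}).

(a) If the wavefront set of $\vartheta$ at $0$ consists of nilpotent orbits with $z(O)\ge z$, then $\vartheta$ has order at least $z$. This follows from homogeneity.

(b) If the character of a representation of finite length has order at least $z$, then $z(O)\ge z$ for every $O\in\WO(\pi)$ and every constituent $\pi$.

At finite places, (b) holds because the maximal orbits of $\WO(\pi)$ are the maximal orbits of the expansion, and they have positive coefficients (\cite{MW87}, \cite{V14}, \cite{P15}). At archimedean places, $\frac12\dim O$ is at most the Gelfand-Kirillov dimension (\cite{Ma87}). That dimension is read off from the leading term of the character (\cite{BV80}). The leading terms cannot cancel, since they govern the growth of the $K$-multiplicities.

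\emph{Step 1: twisted characters.} Let $\Delta=\Delta_b'$ and $d=d'$ be as in Section 5. The wavefront set of $\Delta$ lies in the closure $\Omega$ of the orbit $[d^b]$, or of $[d+1,d^{b-1}]$ if there is a factor $\times1$. Identify the twisted space with the nondegenerate bilinear forms. Let $\beta$ be a symmetric or alternating form, $\fh$ the Lie algebra of its isometry group, and $\vartheta(X)=\wt\Theta_\Delta(\exp(X)\beta)$. In the local coordinates
\begin{equation}\label{coord}
\exp(Y/2)\exp(X)\exp(Y/2)\beta,\qquad X\in\fh,\ Y\in\fh^\perp,
\end{equation}
the twisted character $\wt\Theta_\Delta$ equals $\vartheta(X)$. We claim that the wavefront set of $\vartheta$ at $0$ lies in $\Omega$.

At an archimedean place, $\wt\Theta_\Delta$ is killed by the annihilator of $\Delta$. So its wavefront set lies in the associated variety of that ideal, and the claim follows from \eqref{coord}.

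At a finite place, let $y$ lie in a maximal orbit $O$ of the expansion $\vartheta=\sum c_{O'}\hat\mu_{O'}$. Choose a lattice $L$ adapted to $\fh\oplus\fh^\perp$, and a small square $t$. Then $\chi(\exp U)=\psi(t^{-3}\mathrm{tr}(yU))$ is a character of the group $\exp(t^2L)$. By \eqref{coord}, the integral of $\overline{\chi(g)}\wt\Theta_\Delta(g\beta)$ over this group is a positive multiple of
$$
\sum_{O'}c_{O'}\mu_{O'}\big(t^{-3}(y+tL^*)\big)=c_O\mu_O\big(t^{-3}(y+tL^*)\big)\ne0 .
$$
So $\chi$ occurs in $\Delta$. The untwisted expansion then shows that $y+tL^*$ meets $\Omega$. Letting $t\to0$ proves the claim.

Let $c_1\ge c_2\ge\cdots$ be the column lengths of the partition of an orbit $O\subset\fh\cap\Omega$. Then $c_1+\cdots+c_d\ge db$. Since $d$ is even, the Cauchy-Schwarz inequality gives
$$
z(O)=\tfrac12\sum_i\big(c_i^2\pm(-1)^ic_i\big)\ge\tfrac12\sum_{i\le d}\Big(c_i\pm\tfrac{(-1)^i}2\Big)^2-\tfrac d8\ge\tfrac{db^2}2-\tfrac d8 .
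$$
By (a), $\vartheta$ has order at least $db^2/2-d/8$. Note that $\mathrm{rk}\,\fh=db/2$.

\emph{Step 2: transfer.} Read \eqref{endo} as an identity of normalized character functions at $\exp(t^2X)$. The transfer factors have absolute value $1$. The corresponding elements $\gamma',\gamma''$ of the endoscopic factors have eigenvalues $\pm e^{t^2x}$, with $x$ an eigenvalue of $X$ and with one sign for each factor. Odd orthogonal factors have in addition the eigenvalue $1$.

By the description of norms in \cite{W10}, $\gamma'$ is the norm of an element $\exp(t^2X')\beta$ as in Step 1, with $\beta$ and the regular element $X'$ independent of $t$. The normalized value of $\Theta_b'$ at $\gamma'$ is, up to a bounded factor, the normalized twisted character there. The same holds for $\gamma''$.

The ranks add up to $nb$, and $d'+d''=2n$. So by Step 1 and Fourier inversion, every $\pi_{b,v}(\eta)$ has order at least $nb^2-n/4$. Now apply (b).
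\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $O\in\WO(\pi)$ have column lengths $c_i$. By Lemma \ref{packets}, $E^j(\pi)\in\CP_{b+2j,v}$ for all $j\ge1$. By \eqref{up}, $\WO(E^j(\pi))$ contains an orbit obtained from $O$ by adding $2j$ to each of the first $2n$ columns. Lemma \ref{dimension} gives
$$
z(O)+2j(c_1+\cdots+c_{2n})+4nj^2\ \ge\ n(b+2j)^2-n/4 .
$$
Letting $j\to\infty$, we get $c_1+\cdots+c_{2n}\ge2nb$. The partition has size $2nb$, so it has at most $2n$ columns.
\end{proof}

\section{Cuspidal Representations and Top Fourier Coefficients}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Lemma \ref{exponents}, a non-cuspidal $\pi\in\CN_b(\tau)$ has a constant term along $P_{2n}$ whose linear part is a twist of the cuspidal, hence generic, representation $\tau$. So for $b\ge2$, the representation $\pi$ is cuspidal if and only if $\CC\pi=\DD_{-a}\DD_a\pi=0$. Part (1) now follows from Theorems \ref{main1} and \ref{main2}. For its last assertion, note that $\DD_{-a}\sigma=0$ implies $\CC\sigma=0$, and that $\CA_1(\tau)$ is cuspidal.

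The residual representations in the hypotheses of \cite[Theorems 1.4, 1.5]{Liu13} are square-integrable quotients of $\tau\ab^{b/2}\rtimes\sigma$, with $\sigma\in\CN_{b-1}(\tau)$. They are semisimple, so they are irreducible by Lemma \ref{packets}(1). The surjections $\Psi$ are restrictions of the bijections in (1). This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The set $\CN_0(\tau^q)$ has one element if $L(\frac12,\tau^q)\ne0$, and it is empty otherwise. So Theorem \ref{main1} with $k=b$ gives the criterion and the uniqueness of the subspace $\pi$. By Theorem \ref{main2}, every member of $\CN_b(\tau)$ isomorphic to $\pi$ also has a nonzero coefficient attached to $O_q$. It therefore equals $\pi$.
\end{proof}

\end{document}
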